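\documentclass[12pt,letterpaper]{amsart}
\usepackage{amsfonts,amssymb,amsmath,amsthm}
\usepackage[margin=0.9in]{geometry}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{claim}[theorem]{Claim}
\numberwithin{equation}{section} \numberwithin{theorem}{section}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\title[Non-positivity of certain product formulas]
{Non-positivity of certain product formulas for generalized Bessel functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that the generalized Bessel functions of a root system need not have a positive product formula. Namely, positivity fails for $B_n$ with $n\ge 3$ and for $F_4$ whenever the two multiplicities are positive and satisfy $4(k_1+k_2)^3+54k_1k_2+23k_1<4k_2$. This disproves the positivity conjecture of Dunkl theory, \cite{R03}. For the same multiplicities the Heckman-Opdam functions and polynomials have no positive product formula, and some of the corresponding Littlewood-Richardson coefficients are negative.
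\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}
\subsection{Preliminaries}
\subsubsection{Generalized Bessel functions}
Let $R$ be a reduced root system in a Euclidean space $V$, not necessarily spanning it. It has positive roots $R_+$, reflections $\sigma_\alpha$ and reflection group $W$. Fix $W$-invariant multiplicities $k_\alpha\ge0$. The Dunkl operators
$$
T_vf(z)=\partial_vf(z)+\sum_{\alpha\in R_+}k_\alpha\ip{\alpha}{v}\,\frac{f(z)-f(\sigma_\alpha z)}{\ip{\alpha}{z}},\qquad v\in V,
$$
commute, \cite{D89}. So $f(T)$ is defined for any polynomial $f$. Taking $f(z)=|z|^2$ gives the Dunkl Laplacian $\Delta_k$. The Dunkl kernel is the entire function on $V_\CC\times V_\CC$ determined by $T_vE(x,\cdot)=\ip{x}{v}E(x,\cdot)$ and $E(x,0)=1$, \cite{O93}. It satisfies $E(x,\xi)=E(\xi,x)=E(gx,g\xi)$ for $g\in W$, and $E(tx,\xi)=E(x,t\xi)$ for $t\in\CC$. The generalized Bessel function is
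$$
J(x,\xi)=\frac1{|W|}\sum_{g\in W}E(gx,\xi)=\sum_{m\ge0}J_m(x,\xi),
$$
where $J_m$ is a $W$-invariant homogeneous polynomial of degree $m$ in each argument. For a $W$-invariant polynomial $f$ we have
\begin{align}\label{eq:eigen}
f(T)J(x,\cdot)=f(x)J(x,\cdot).
\end{align}

\subsubsection{Integral formulas}
We will use two known formulas, due to R\"osler and to Dunkl.
\begin{proposition}[\cite{R99}, \cite{D92}]\label{prop:known}
For $x\in V$ the function $E(x,\cdot)$ is the Laplace transform of a probability measure on the convex hull of $Wx$. Hence there is a probability measure $\pi_x$ on the same set with
\begin{align}\label{eq:laplace}
J(x,\xi)=\int e^{\ip{u}{\xi}}\,d\pi_x(u),\qquad \xi\in V_\CC.
\end{align}
Also, put $\delta(\xi)=\prod_{\alpha\in R_+}|\ip{\alpha}{\xi}|^{2k_\alpha}$. There is a constant $Z>0$ such that
\begin{align}\label{eq:gauss}
\int_V \bigl(e^{-\Delta_k/2}f\bigr)(\xi)\,e^{-|\xi|^2/2}E(w,i\xi)\,\delta(\xi)\,d\xi=Z\,f(iw)\,e^{-|w|^2/2}
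\end{align}
for every polynomial $f$ and every $w\in V$.
\end{proposition}
In particular, $E(x,\xi)>0$ and $|J(x,\xi+i\xi')|\le J(x,\xi)$ for $x,\xi,\xi'\in V$.

\subsubsection{Product formulas}
We say that $(R,k)$ has a \textit{positive product formula} if for all $x,y\in V$ there is a probability measure $M_{x,y}$ on $V$ such that
\begin{align}\label{eq:product}
J(x,i\xi)J(y,i\xi)=\int J(z,i\xi)\,dM_{x,y}(z),\qquad \xi\in V.
\end{align}
In type $A$ the measure $M_{x,y}$ is the continuous analogue of the Jack Littlewood-Richardson coefficients, while $\pi_x$ is the analogue of the Kostka numbers.

For $R=B_n$ denote by $k_1$ the multiplicity of the roots $\pm e_i$ and by $k_2$ that of $\pm e_i\pm e_j$. Suppose that
\begin{align}\label{eq:matrices}
k_1=\frac{\beta(d-n+1)-1}{2},\qquad k_2=\frac\beta2
\end{align}
with $\beta\in\{1,2,4\}$ and an integer $d\ge n$. Take two independent, uniformly rotated $d\times n$ real, complex or quaternionic matrices with singular values $x$ and $y$. Then $M_{x,y}$ is the law of the singular values of their sum. See \cite{GM20}, \cite{X23} for the use of \eqref{eq:product} to define addition of matrices at general $\beta$.

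\subsubsection{The positivity conjecture}
It is conjectured that every $(R,k)$ with $k\ge0$ has a positive product formula, see R\"osler, \cite{R03}. In rank one this is the classical formula of Gegenbauer. It also holds whenever $J$ is a spherical function of a flat symmetric space. \cite{R03} proves positivity for all $(R,k)$ after one factor is averaged over a sphere. \cite{R07} proves the conjecture for $B_n$ with $k_2\in\{\frac12,1,2\}$ and all sufficiently large real $k_1$. The analogous formulas for Heckman-Opdam functions and polynomials of type $BC$ are found in \cite{R10} and \cite{RR15}.

Two neighboring statements are known to be false. The non-symmetric kernel $E$ has no positive product formula already in rank one, \cite{R95}. \cite{RV21} disproves positivity of the Sonine formulas, which relate two different multiplicities. Neither result concerns \eqref{eq:product}, and we know of no earlier counterexample to the conjecture. In this paper we give an open set of them.

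\subsection{Results}
\subsubsection{Branching measures}
Our first step has a parallel in the work of Matveev and Wei on Macdonald Littlewood-Richardson coefficients, \cite{MW23}. They give the two factors different roles: $\mu$ is fixed, and $c^\nu_{\lambda\mu}$ is studied as a single function of $\lambda$. When all row gaps of $\lambda$ are large, the classical coefficient becomes a Kostka number. We also move one factor to infinity, but keep some of its gaps equal to zero.

Fix a dominant vector $\eta\in V$. Let $S=\{\alpha\in R:\ip{\alpha}{\eta}=0\}$, so that the group $W_S$ is the stabilizer of $\eta$. A superscript $S$ refers to the root system $S$ in the space $V$, with the same multiplicities.

\begin{proposition}\label{prop:branching}
Suppose that $(R,k)$ has a positive product formula. Then for every $x\in V$ there is a probability measure $K_x$ on $V$ such that
\begin{align}\label{eq:branching}
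J(x,\xi)=\int J^S(w,\xi)\,dK_x(w),\qquad \xi\in V_\CC,
\end{align}
and the integral converges absolutely.
\end{proposition}
Proposition \ref{prop:branching} is proved in section \ref{sec:limits}.

\subsubsection{Factorization along a wall}
The coefficients of \cite{MW23} become products over pairs of rows when the weight multiplicity is one. The next statement is a continuous analogue at the highest weight. Let
$$
C=\{\xi\in V:\ \ip{\alpha}{\xi}>0\ \text{ for all }\alpha\in R_+\setminus S\}.
$$
All complex powers below are principal branches.

\begin{proposition}\label{prop:factorization}
There are constants $c_N>0$ such that
\begin{align}\label{eq:factorization}
\lim_{N\to\infty}c_N\,e^{-N\ip{\eta}{\xi}}J(N\eta,\xi)=\Phi(\xi):=\prod_{\alpha\in R_+\setminus S}\ip{\alpha}{\xi}^{-k_\alpha},\qquad \xi\in C+iV.
\end{align}
\end{proposition}
Proposition \ref{prop:factorization} is also proved in section \ref{sec:limits}. For regular $\eta$, asymptotics of this kind are due to R\"osler and de Jeu, \cite{RJ02}. Like them, we use a system of ordinary differential equations along a ray.

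\subsubsection{Failure of positivity}
Dunkl operators do not change when roots are rescaled, so we do not distinguish $B_n$ from $C_n$. Let $R=B_n$ with $n\ge3$, or $R=F_4$. Choose three simple roots that span a subsystem $R'$ of type $B_3$; for $F_4$ both choices are allowed. In suitable orthonormal coordinates on the span of $R'$ these simple roots are $e_1-e_2,\ e_2-e_3,\ e_3$. Let $k_1,k_2$ be the multiplicities of $R'$. We can now state the main theorem.

\begin{theorem}\label{theorem:main}
Let $R=B_n$ with $n\ge3$, or $R=F_4$. Suppose that $k_1,k_2>0$ and
\begin{align}\label{eq:region}
4(k_1+k_2)^3+54k_1k_2+23k_1<4k_2.
\end{align}
Then $(R,k)$ has no positive product formula.
\end{theorem}

At $k_1=0$ the inequality reads $k_2^3<k_2$. So the conjecture fails for every $k_2\in(0,1)$ and all sufficiently small $k_1>0$. The proof uses \eqref{eq:product} only for $x,y$ on one ray, which for $B_3$ is spanned by $(1,1,1)$. We do not claim that \eqref{eq:region} is the whole region of failure. The theorem says nothing about equal multiplicities, rank two, or type $A$.

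\subsubsection{Example}
Let $0<k_1\le\frac1{40}$ and $\frac12\le k_2\le\frac{21}{40}$. Then the left side of \eqref{eq:region} is less than $1.95$, and the right side is at least $2$. In terms of \eqref{eq:matrices}, this covers the two families
$$
\beta=1,\quad n<d\le n+\tfrac1{20}\qquad\qquad\text{and}\qquad\qquad d=n,\quad 1<\beta\le\tfrac{21}{20}.
$$
In particular, for $n\ge3$ the $\beta$-addition of singular values of $n\times n$ matrices is not given by probability measures when $\beta$ is slightly larger than $1$.

\subsubsection{Connection with Stanley's conjecture}
Stanley's conjecture \cite[Conjecture 8.3]{St89} predicts in particular that the Littlewood-Richardson coefficients of Jack polynomials are non-negative. See \cite{M26} for recent work on it. The counterparts of Jack polynomials for a crystallographic root system $\Sigma$ with multiplicities $\kappa_\alpha\ge0$ are the Heckman-Opdam polynomials $P_\lambda$, \cite{HS94}. They are orthogonal on the compact torus with weight $\prod_{\alpha\in\Sigma_+}|1-e^\alpha|^{2\kappa_\alpha}$. Write $P_\lambda P_\mu=\sum_\nu c^\nu_{\lambda\mu}P_\nu$. Let $F(\lambda,z)$ be the Heckman-Opdam hypergeometric function. Then
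$$
\widetilde P_\lambda:=P_\lambda/P_\lambda(0)=F(\lambda+\rho,\cdot),\qquad \rho=\tfrac12\sum_{\alpha\in\Sigma_+}\kappa_\alpha\alpha.
$$
Let $R$ consist of the indivisible roots of $\Sigma$. Put $k_\alpha=\kappa_\alpha+\kappa_{2\alpha}$, where $\kappa_{2\alpha}=0$ if $2\alpha\notin\Sigma$.

\begin{proposition}\label{prop:HO}
Let $\Sigma$ be of type $B_n$, $C_n$ or $BC_n$ with $n\ge3$, or of type $F_4$. Suppose that $(R,k)$ satisfies the assumptions of Theorem \ref{theorem:main}. Then each of the following statements is false.
\begin{itemize}
\item[(1)] For all $x,y\in V$ there is a probability measure $M$ on $V$ such that $F(\lambda,x)F(\lambda,y)=\int F(\lambda,z)\,dM(z)$ for all $\lambda\in V_\CC$.
\item[(2)] For all $x,y\in V$ there is a probability measure $M$ on $V$ such that $\widetilde P_\lambda(ix)\widetilde P_\lambda(iy)=\int \widetilde P_\lambda(iz)\,dM(z)$ for all dominant weights $\lambda$.
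\item[(3)] All coefficients $c^\nu_{\lambda\mu}$ are non-negative.
\end{itemize}
\end{proposition}
Proposition \ref{prop:HO} is proved in section \ref{sec:connection}.

\subsubsection{Proof outline of Theorem \ref{theorem:main}}
Take $R=B_3$ and $\eta=(1,1,1)$, so that $S=A_2$. If positivity holds, then propositions \ref{prop:branching} and \ref{prop:factorization} make
$$
\Phi(y)=\prod_{j}y_j^{-k_1}\prod_{i<j}(y_i+y_j)^{-k_2}
$$
a limit of positive mixtures of Bessel functions of type $A_2$. The next step resembles the complement step of \cite{MW23}, where a rectangular tableau with one more letter than rows is replaced by the single row of missing letters. Here it amounts to replacing the pair $\{i,j\}$ by the missing index $l$. Write $y_l=p+i\xi_l$ with $\xi_1+\xi_2+\xi_3=0$. Then
\begin{align}\label{eq:complement}
\Phi(y)=\prod_{l=1}^3h(p,\xi_l),\qquad h(p,t):=(p+it)^{-k_1}(2p-it)^{-k_2}.
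\end{align}
We pair $\Phi$ with the transform of an explicit non-negative function. Positivity forces the result to be convex in $p$. On the other hand, as $p\to0$ the two branch points of $h$ approach $t=0$ from opposite sides, and the second derivative in $p$ concentrates on the lines $\xi_l=0$. The integral over such a line is elementary, and it is negative under \eqref{eq:region}.

\section{Limits along a wall}\label{sec:limits}

For a polynomial $f$ the sum $J(x,T)f=\sum_mJ_m(x,T)f$ is finite, since $J_m(x,T)$ lowers degrees by $m$. The same is true of $J(x,T^S)f$.

\begin{lemma}\label{lemma:moments}
Suppose that a probability measure $M_{x,y}$ satisfies \eqref{eq:product}. Then it has compact support, and $\int f\,dM_{x,y}=\bigl(J(x,T)f\bigr)(y)$ for every $W$-invariant polynomial $f$.
\end{lemma}

\begin{proof}
By \eqref{eq:laplace} and \eqref{eq:product}, the measures $\int\pi_z\,dM_{x,y}(z)$ and $\pi_x*\pi_y$ have the same Fourier transform, so they are equal. Hence
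$$
q(z):=\int|u|^2\,d\pi_z(u)\le(|x|+|y|)^2\qquad\text{for $M_{x,y}$-almost every $z$.}
$$
We have $q(z)=2\sum_jJ_2(z,v_j)$ for an orthonormal basis $v_j$, so $q$ is a quadratic form. If $q(z)=0$, then $J(z,\cdot)=1$, and \eqref{eq:eigen} gives $|z|^2=0$. Thus $q$ is positive definite, and $M_{x,y}$ has compact support.

Now both sides of \eqref{eq:product} are entire in $\xi$. Comparing the terms of degree $m$ and using \eqref{eq:eigen}, we get
$$
\int J_m(z,\xi)\,dM_{x,y}(z)=\sum_{j=0}^mJ_j(x,\xi)J_{m-j}(y,\xi)=\bigl(J(x,T)J_m(\cdot,\xi)\bigr)(y).
$$
If $f$ is invariant and homogeneous of degree $m$, then $f(z)=f(T)J_m(z,\cdot)$ by \eqref{eq:eigen}. So $f$ is a linear combination of the polynomials $J_m(\cdot,\xi)$, $\xi\in V$. The lemma follows.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:branching}]
Define a linear functional on real polynomials by
$$
\Lambda(f)=\bigl(J(x,T^S)f\bigr)(0).
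$$
We first show that $\Lambda(f)\ge0$ whenever $f\ge0$ on $V$. Let $\bar f$ be the average of $f$ over $W_S$. The operator $J(x,T^S)$ commutes with $W_S$, so $\Lambda(\bar f)=\Lambda(f)$. Choose an integer $m>\deg f$ and put
$$
\chi(u)=\prod_{\zeta\in W\eta\setminus\{\eta\}}\frac{|u-\zeta|^{2m}}{|\eta-\zeta|^{2m}},\qquad
f_N(z)=\frac1{|W_S|}\sum_{g\in W}f(gz-N\eta)\,\chi(gz/N).
$$
The polynomials $f_N$ are non-negative, $W$-invariant and of bounded degree. At $z=N\eta+w$ each term with $g\notin W_S$ is $O(N^{\deg f-2m})$. Therefore $f_N(N\eta+w)\to\bar f(w)$ as $N\to\infty$.

Call a sequence of polynomials $h_N$ of bounded degree \textit{convergent} if $h_N(N\zeta+w)$ has a limit $h_\zeta(w)$ for all $\zeta\in W\eta$ and $w\in V$. Since the degrees are bounded, the convergence holds coefficientwise in $w$. The sequence $f_N$ is convergent by $W$-invariance. The term of $(T_vh_N)(N\zeta+w)$ that corresponds to a root $\alpha$ is
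$$
k_\alpha\ip{\alpha}{v}\,\frac{h_N(N\zeta+w)-h_N(N\sigma_\alpha\zeta+\sigma_\alpha w)}{N\ip{\alpha}{\zeta}+\ip{\alpha}{w}}.
$$
It tends to zero if $\ip{\alpha}{\zeta}\ne0$. Otherwise it tends to $k_\alpha\ip{\alpha}{v}\bigl(h_\zeta(w)-h_\zeta(\sigma_\alpha w)\bigr)/\ip{\alpha}{w}$. So $T_vh_N$ is again convergent, and its limit at $\zeta=\eta$ is $T^S_vh_\eta$. Iterating this and using lemma \ref{lemma:moments}, we obtain
$$
\Lambda(\bar f)=\lim_{N\to\infty}\bigl(J(x,T)f_N\bigr)(N\eta)=\lim_{N\to\infty}\int f_N\,dM_{x,N\eta}\ge0.
$$

Haviland's theorem, \cite{H36}, states that a linear functional which is non-negative on all non-negative polynomials is given by integration against a positive measure. Let $K_x$ be such a measure for $\Lambda$. It has mass $\Lambda(1)=1$. The polynomial $J_m(x,\cdot)$ is $W_S$-invariant, so \eqref{eq:eigen} for the root system $S$ gives
$$
\int J^S_m(w,\xi)\,dK_x(w)=\Lambda\bigl(J^S_m(\cdot,\xi)\bigr)=J_m(x,\xi).
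$$
By \eqref{eq:laplace} this says that the measure $\int\pi^S_w\,dK_x(w)$ has the same moments as $\pi_x$. A compactly supported measure is determined by its moments, so the two measures coincide. Integrating $e^{\ip{u}{\xi}}$ and applying Fubini's theorem, we get \eqref{eq:branching}.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:factorization}]
We begin by checking that
\begin{align}\label{eq:gap}
\ip{\zeta}{\xi}<\ip{\eta}{\xi}\qquad\text{for }\xi\in C,\ \zeta\in W\eta\setminus\{\eta\}.
\end{align}
The group $W_S$ fixes $\eta$ and preserves $C$, so we may assume that $\xi$ is dominant. The vector $\eta-\zeta$ is a non-negative combination of simple roots. Since $\ip{\eta-\zeta}{\eta}>0$, it involves a simple root outside $S$. This gives \eqref{eq:gap}.

Let $\xi$ range over a compact subset of $C$, and let $b>0$ be a lower bound for the gaps in \eqref{eq:gap}. Put $E_\zeta(N)=E(N\zeta,\xi)>0$ for $\zeta\in W\eta$. Evaluating $T_\zeta E(\cdot,\xi)=\ip{\zeta}{\xi}E(\cdot,\xi)$ at the point $N\zeta$ gives
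$$
E_\zeta'=\ip{\zeta}{\xi}E_\zeta-\frac1N\sum_{\alpha\in R_+}k_\alpha\bigl(E_\zeta-E_{\sigma_\alpha\zeta}\bigr).
$$
Let $\gamma=\sum_{\alpha\in R_+}k_\alpha$ and $E_*=\sum_{\zeta\ne\eta}E_\zeta$. When we add the equations for $\zeta\ne\eta$, the differences that do not involve $E_\eta$ cancel in pairs. Hence
$$
E_*'\le\bigl(\ip{\eta}{\xi}-b\bigr)E_*+\frac\gamma NE_\eta,\qquad E_\eta'\ge\Bigl(\ip{\eta}{\xi}-\frac\gamma N\Bigr)E_\eta.
$$
So the ratio $u=E_*/E_\eta$ satisfies $u'\le-\frac b2u+\frac\gamma N$ for $N\ge2\gamma/b$. By Gronwall's inequality, $u\to0$ as $N\to\infty$, uniformly on the compact set.

Now we use the equation in $\xi$. Since $E(N\eta,\sigma_\alpha\xi)=E_{\sigma_\alpha\eta}$, the roots of $S$ do not contribute, and
$$
\partial_v\log\Bigl(e^{-N\ip{\eta}{\xi}}E(N\eta,\xi)\Bigr)=-\sum_{\alpha\in R_+\setminus S}k_\alpha\frac{\ip{\alpha}{v}}{\ip{\alpha}{\xi}}\Bigl(1-\frac{E_{\sigma_\alpha\eta}}{E_\eta}\Bigr).
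$$
The right side tends to $\partial_v\log\Phi(\xi)$ locally uniformly on $C$. Integrate along the segment from $\eta\in C$ to $\xi$, and note that $J(N\eta,\xi)=\frac{|W_S|}{|W|}(1+u)E_\eta$. This proves \eqref{eq:factorization} locally uniformly on $C$, with $c_N=e^{N|\eta|^2}\Phi(\eta)/J(N\eta,\eta)$.

The bound $|J(x,\xi+i\xi')|\le J(x,\xi)$ shows that the holomorphic functions in \eqref{eq:factorization} are locally uniformly bounded on $C+iV$. By Vitali's theorem they converge there as well.
\end{proof}

\section{Proving non-positivity}\label{sec:main}

Throughout this section $k_1,k_2>0$ satisfy \eqref{eq:region}. In particular $k_1<k_2$. We abbreviate
$$
s=k_1,\qquad k=k_2,\qquad c=s+k.
$$

\subsection{A test function}\label{sub:test}
Let $\PP=\{\xi\in\RR^3:\xi_1+\xi_2+\xi_3=0\}$. In this subsection $\Delta_k$, $\delta$ and $J^A$ are the Dunkl Laplacian, the weight and the Bessel function of the root system $A_2\subset\PP$ with multiplicity $k$. Put
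$$
r=|\xi|,\qquad D(\xi)=2\prod_{i<j}(\xi_i-\xi_j)^2,\qquad\text{so that}\quad \delta=(D/2)^k.
$$
Define
\begin{align}\label{eq:psi}
\psi(\xi)=\Bigl((1+2k)\bigl(12(1+3k)(2+3k)-18(2+3k)r^2+9r^4\bigr)-D(\xi)\Bigr)e^{-r^2/2}.
\end{align}

\begin{claim}\label{cla:transform}
For every $w\in\PP$ we have $\displaystyle\int_\PP J^A(w,i\xi)\,\psi(\xi)\,\delta(\xi)\,d\xi=Z\,D(w)\,e^{-|w|^2/2}\ge0$.
\end{claim}

\begin{proof}
Take polar coordinates $r,\theta$, with the angle measured from a mirror. Then $D=r^6\sin^23\theta$. On invariant functions
$$
\Delta_k=\partial_r^2+\frac{6k+1}{r}\,\partial_r+\frac1{r^2}\bigl(\partial_\theta^2+6k\cot3\theta\,\partial_\theta\bigr).
$$
Therefore
\begin{align*}
\Delta_kD&=r^4\bigl(36(1+k)\sin^23\theta+18(1-2\sin^23\theta)+36k\cos^23\theta\bigr)=18(1+2k)r^4,\\
\Delta_kr^4&=8(2+3k)r^2,\qquad \Delta_kr^2=4(1+3k).
\end{align*}
It follows that $\psi=-\bigl(e^{-\Delta_k/2}D\bigr)e^{-r^2/2}$. Since $\psi\delta$ is invariant, we may replace $J^A$ by the Dunkl kernel in the integral. It remains to apply \eqref{eq:gauss} and $D(iw)=-D(w)$.
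\end{proof}

\begin{claim}\label{cla:line}
We have $\displaystyle\int_\RR\psi(0,u,-u)\,|u|^{4k-2s}\,du<0$.
\end{claim}

\begin{proof}
On this line $r^2=2u^2$ and $D=8u^6=r^6$. Let $a=4k-2s+1>0$. Then
$$
\int_0^\infty r^{a-1+2j}e^{-r^2/2}\,dr=a(a+2)\cdots(a+2j-2)\int_0^\infty r^{a-1}e^{-r^2/2}\,dr.
$$
So the integral in the claim is a positive multiple of
\begin{multline*}
(1+2k)\bigl(12(1+3k)(2+3k)-18(2+3k)a+9a(a+2)\bigr)-a(a+2)(a+4)\\
=8k(k^2-1)+(24k^2+108k+46)s+24ks^2+8s^3\\
=2\bigl(4(k+s)^3+54ks+23s-4k\bigr).
\end{multline*}
This is negative by \eqref{eq:region}.
\end{proof}

\subsection{Colliding branch points}\label{sub:collision}
With $h$ as in \eqref{eq:complement}, define for $p>0$
\begin{align}\label{eq:G}
G(p)=\int_\PP H(p,\xi)\,\psi(\xi)\,\delta(\xi)\,d\xi,\qquad H(p,\xi)=\prod_{l=1}^3h(p,\xi_l).
\end{align}
The substitution $\xi\mapsto-\xi$ shows that $G$ is real. We write $\lesssim$ for an inequality up to a constant that depends only on $s$ and $k$. Then
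\begin{align}\label{eq:hbound}
|\partial_p^jh(p,t)|\lesssim(p+|t|)^{-c-j},\qquad j=0,1,2.
\end{align}
So $G$ can be differentiated twice under the integral sign.

\begin{claim}\label{cla:concave}
$G''(p)<0$ for all sufficiently small $p>0$.
\end{claim}

\begin{proof}
Write $\xi=(t,\,u-\frac t2,\,-u-\frac t2)$ and normalize $d\xi=dt\,du$. The integrand in \eqref{eq:G} is symmetric in $\xi_1,\xi_2,\xi_3$. So the integral is three times the integral over the region where $|\xi_1|\le|\xi_2|,|\xi_3|$, that is, where $|u|\ge\frac32|t|$. Substituting $t=p\tau$, we get
\begin{align}\label{eq:scaled}
p^{1+c}G''(p)=3\iint_{|u|\ge\frac32p|\tau|}p^{2+c}\,(\partial_p^2H)(p,\xi)\,\psi(\xi)\,\delta(\xi)\,d\tau\,du,
\end{align}
where the derivative is taken at fixed $\xi$.

In this region $|\xi_2|,|\xi_3|\ge\frac23|u|\ge|t|$ and $2u^2\le r^2\le\frac83u^2$. By \eqref{eq:hbound} and the Leibniz rule,
$$
\bigl|p^{2+c}(\partial_p^2H)(p,\xi)\bigr|\lesssim(1+|\tau|)^{-c-2}|u|^{-2c},\qquad |\psi(\xi)|\,\delta(\xi)\lesssim|u|^{6k}e^{-u^2/2}.
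$$
The product of these bounds is integrable on $\RR^2$, because $6k-2c=4k-2s>0$.

Now fix $\tau$ and $u\ne0$, and let $p\to0$. By homogeneity,
$$
p^{2+c}(\partial_p^jh)(p,p\tau)=p^{2-j}(\partial_p^jh)(1,\tau).
$$
So only the term with both derivatives on the first factor of $H$ survives. The product of the other two factors tends to $h(0,u)h(0,-u)=|u|^{-2c}$, and $\delta(\xi)$ tends to $4^k|u|^{6k}$. Dominated convergence in \eqref{eq:scaled} gives
\begin{align}\label{eq:limit}
\lim_{p\to0}p^{1+c}G''(p)=3\cdot4^k\int_\RR(\partial_p^2h)(1,\tau)\,d\tau\cdot\int_\RR\psi(0,u,-u)\,|u|^{4k-2s}\,du.
\end{align}

To evaluate the first integral, put $X=1+i\tau$ and $Y=2-i\tau$. Then
$$
(\partial_p^2h)(1,\tau)=s(s+1)X^{-s-2}Y^{-k}+4sk\,X^{-s-1}Y^{-k-1}+4k(k+1)X^{-s}Y^{-k-2}.
$$
Cauchy's beta integral states that
$$
\int_\RR X^{-a}Y^{-b}\,d\tau=2\pi\,3^{1-a-b}\,\frac{\Gamma(a+b-1)}{\Gamma(a)\Gamma(b)},\qquad a+b>1.
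$$
Hence
$$
\int_\RR(\partial_p^2h)(1,\tau)\,d\tau=2\pi\,3^{-1-c}\,\frac{\Gamma(c+1)}{\Gamma(s)\Gamma(k)}\,(1+4+4)>0.
$$
The second integral in \eqref{eq:limit} is negative by claim \ref{cla:line}. So the limit is negative.
\end{proof}

\subsection{Convexity and the case of rank three}\label{sub:convex}
Let $R\supset R'$ be as in Theorem \ref{theorem:main}, and view $\PP$ as a plane in the span of $R'$. Choose a dominant $\eta$ that is orthogonal to $e_1-e_2$ and $e_2-e_3$ but to no other simple root. Then $S=A_2\subset\PP$. Denote by $\PP^\perp$ the orthogonal complement of $\PP$ in $V$, and by $w^0$ the projection of $w\in V$ to $\PP$. We have
$$
J^S(w,y+i\xi)=e^{\ip{w}{y}}J^A(w^0,i\xi),\qquad y\in\PP^\perp,\ \xi\in\PP.
$$

\begin{claim}\label{cla:convex}
If $(R,k)$ has a positive product formula, then the function
$$
\mathcal G(y)=\int_\PP\Phi(y+i\xi)\,\psi(\xi)\,\delta(\xi)\,d\xi
$$
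is convex on $C\cap\PP^\perp$.
\end{claim}

\begin{proof}
Apply proposition \ref{prop:branching} with $x=N\eta$. Since $|J^A(w^0,i\xi)|\le1$ and $\int e^{\ip{w}{y}}dK_{N\eta}(w)$ is finite, we can use Fubini's theorem. Claim \ref{cla:transform} then gives
$$
\int_\PP c_Ne^{-N\ip{\eta}{y}}J(N\eta,y+i\xi)\,\psi(\xi)\,\delta(\xi)\,d\xi
=c_NZ\int e^{\ip{w-N\eta}{y}}D(w^0)\,e^{-|w^0|^2/2}\,dK_{N\eta}(w).
$$
The right side is a positive mixture of exponentials, so it is convex in $y$.

Let $N\to\infty$ on the left side. We have $\ip{\eta}{\xi}=0$. So by proposition \ref{prop:factorization} the factor in front of $\psi\delta$ tends to $\Phi(y+i\xi)$. Its absolute value is at most $c_Ne^{-N\ip{\eta}{y}}J(N\eta,y)$, which stays bounded. By dominated convergence the left side tends to $\mathcal G(y)$. A pointwise limit of convex functions is convex.
\end{proof}

For $R=B_3$, formula \eqref{eq:complement} says that $\mathcal G(p,p,p)=G(p)$. This function is not convex by claim \ref{cla:concave}. Thus theorem \ref{theorem:main} holds for $B_3$.

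\subsection{The general case}\label{sub:general}
Assume that $(R,k)$ has a positive product formula. Choose a dominant vector $\eta'$ that is orthogonal to the three simple roots of $R'$ but to no other simple root. Then $\ip{\alpha}{\eta'}>0$ for all $\alpha\in R_+\setminus R'$. Let $p$ range over a compact interval in $(0,\infty)$. For all large $L$ the points
$$
y_L(p)=p(e_1+e_2+e_3)+L\eta'
$$
lie in $C\cap\PP^\perp$. Put $A_L=\prod_{\alpha\in R_+\setminus R'}\bigl(L\ip{\alpha}{\eta'}\bigr)^{k_\alpha}$. For $\xi\in\PP$ we have
$$
A_L\,\Phi\bigl(y_L(p)+i\xi\bigr)=H(p,\xi)\prod_{\alpha\in R_+\setminus R'}\left(1+\frac{\ip{\alpha}{p(e_1+e_2+e_3)+i\xi}}{L\ip{\alpha}{\eta'}}\right)^{-k_\alpha}.
$$
The last product tends to $1$ as $L\to\infty$. It is bounded uniformly in $\xi$, because for large $L$ each base has real part at least $\frac12$. Hence $A_L\,\mathcal G(y_L(p))\to G(p)$. By claim \ref{cla:convex}, $G$ is convex on $(0,\infty)$. This contradicts claim \ref{cla:concave} and proves theorem \ref{theorem:main}.\qed

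\section{Connection with Stanley's conjecture}\label{sec:connection}

We need three known properties of Heckman-Opdam functions with $\kappa\ge0$.
\begin{itemize}
\item[(a)] As $N\to\infty$, $F(N\lambda,z/N)\to J(\lambda,z)$ uniformly on compact subsets of $V_\CC\times V_\CC$, where $J$ is the Bessel function of $(R,k)$, \cite{dJ06}; see also \cite{BO05}.
\item[(b)] $|F(i\xi,z)|\le|W|^{1/2}$ for $\xi,z\in V$, \cite{O95}.
\item[(c)] $P_\lambda$ is a non-negative combination of exponentials $e^\mu$ with $\mu$ in the convex hull of $W\lambda$, and $e^\lambda$ has coefficient $1$, \cite{Sa00}.
\end{itemize}

\begin{proof}[Proof of Proposition \ref{prop:HO}]
By theorem \ref{theorem:main} it is enough to show that each of (1), (2), (3) implies a positive product formula for $(R,k)$. By $W$-invariance we may take $x,y,\xi$ in \eqref{eq:product} to be dominant. In each case we find a tight sequence of probability measures $M_N$, independent of $\xi$, and functions $\phi_N$ with the following properties. The functions $\phi_N$ are uniformly bounded on the supports of the $M_N$, they tend to $J(\cdot,i\xi)$ uniformly on compact sets, and
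$$
\int\phi_N\,dM_N\to J(x,i\xi)J(y,i\xi).
$$
Then any weak limit point of the $M_N$ satisfies \eqref{eq:product}.

Let $\omega_1,\ldots,\omega_n$ be the fundamental weights. For our root systems $-1\in W$. So by (c), $\widetilde P_{\omega_j}(z)$ is a convex combination of functions $\cosh\ip{\mu}{z}$, in which $\mu=\omega_j$ occurs. Hence $\widetilde P_{\omega_j}(z)=1+O(|z|^2)$ near $0$, and for some $\varepsilon>0$
\begin{align}
\sum_j\bigl(\widetilde P_{\omega_j}(z)-1\bigr)&\ge\varepsilon|z|^2\qquad\text{for }z\in V,\label{eq:cosh}\\
\sum_j\bigl(1-\widetilde P_{\omega_j}(iz)\bigr)&\ge\varepsilon|z|^2\qquad\text{for }z\in\Pi:=\{z\in V:\ |\ip{\omega_j}{z}|\le\pi\text{ for all }j\}.\label{eq:cos}
\end{align}

\noindent\textit{Case} (1). Let $M_N$ be the measure for the pair $(x/N,y/N)$, dilated by the factor $N$. The product formula at $\lambda=\omega_j+\rho$ and \eqref{eq:cosh} give $\int|z|^2dM_N=O(1)$. So the sequence is tight. Take $\phi_N(z)=F(iN\xi,z/N)$. It has the required properties by (a) and (b).

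\noindent\textit{Case} (2). By periodicity, the measure for the pair $(x/N,y/N)$ can be chosen with support in $\Pi$. Let $M_N$ be its dilation by the factor $N$. Tightness follows as before, now from \eqref{eq:cos}. Choose dominant weights $\lambda_N$ with $\lambda_N/N\to\xi$, and take $\phi_N(z)=\widetilde P_{\lambda_N}(iz/N)$. It has the required properties by (a) and (c).

\noindent\textit{Case} (3). Choose dominant weights with $\lambda_N/N\to x$ and $\mu_N/N\to y$. Then
$$
\widetilde P_{\lambda_N}\widetilde P_{\mu_N}=\sum_\nu a_\nu\widetilde P_\nu,\qquad a_\nu\ge0,\quad\sum_\nu a_\nu=1.
$$
By triangularity, only weights with $|\nu|\le|\lambda_N+\mu_N|$ occur. Let $M_N$ put mass $a_\nu$ at the point $(\nu+\rho)/N$. All these measures are supported in one compact set. Take $\phi_N(z)=F(Nz,i\xi/N)$. It has the required properties by (a).
\end{proof}

\end{document}
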